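\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{condition}{Condition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\bu}{\mathbf u}
\newcommand{\bw}{\mathbf w}
\newcommand{\bff}{\mathbf f}
\newcommand{\bg}{\mathbf g}
\newcommand{\bH}{\mathbf H}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\bom}{\boldsymbol\omega}
\newcommand{\bG}{\boldsymbol\Gamma}
\newcommand{\vr}{\varrho}
\newcommand{\St}{\mathbb S}
\newcommand{\cT}{\mathcal T}

\title{Isothermal Navier--Stokes Equations\\ and Vanishing Friction}
\author{Claude}
\date{Autonomous unpublished manuscript}

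\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Plotnikov and
Weigant on the existence of weak solutions to the two-dimensional
compressible isothermal Navier--Stokes equations with the no-slip
condition. A small quadratic friction replaces the artificial pressure.
Concentration of kinetic energy is excluded by a local bound for
$\vr|\bu|^3$, which follows from the Radon transform estimate in a single
direction. Neither the Lions--Feireisl existence theory nor higher
integrability of the density is used. We then prove the regularity
estimates of Plotnikov and Weigant for every weak solution that satisfies
the energy bound.
\end{abstract}

AMS: 35Q30, 76N10

\section{Introduction}
\subsection{Problem formulation}
We study the plane motion of an isothermal viscous gas in a bounded
container $\Omega\subset\R^2$. With $Q_T=\Omega\times(0,T)$, the density
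$\vr$ and the velocity $\bu$ are governed by
\begin{subequations}\label{NS}
\begin{gather}
\partial_t(\vr\bu)+\dv(\vr\bu\otimes\bu)+\nabla\vr=\dv\St(\bu)+\vr\bff
\quad\text{in }Q_T,\label{NSa}\\
\partial_t\vr+\dv(\vr\bu)=0\quad\text{in }Q_T,\\
\bu=0\ \text{ on }\partial\Omega\times(0,T),\qquad
(\vr,\bu)|_{t=0}=(\vr_0,\bu_0).
\end{gather}
\end{subequations}
Here $\bff$ is a given force and
$\St(\bu)=\nu_1(\nabla\bu+\nabla\bu^\top)+\nu_2\dv\bu\,\mathbb I$, with
$\nu_1>0$ and $\nu_1+\nu_2\ge0$.

For the pressure law $\vr^\gamma$, the theory of Lions \cite{Lions} and of
Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP} provides weak solutions in
the plane when $\gamma>1$. At $\gamma=1$ the energy bounds no longer
prevent the kinetic energy from concentrating. Plotnikov and Weigant
\cite{PW} overcame this obstacle by estimating the Radon transform of the
density; see also their later exposition \cite{PWH}. Their proof starts
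from Lions--Feireisl solutions with the pressure
$\vr+\varepsilon\vr^\gamma$. It passes from the Radon transform to negative
Sobolev norms, then to potentials of the momentum, and then to an
$L^{1+\lambda}$ estimate of the density, which is used to let
$\varepsilon\to0$. Yu \cite{Yu} has recently obtained renormalized
solutions for all finite-energy data, taking these estimates as an input.
For recent progress in three dimensions, also based on artificial pressure,
see Hong, Peng and Zhu \cite{HPZ} and Liu and Zhang \cite{LZ}.

Our aim is a simpler proof of the results of \cite{PW}. We make the
following assumptions.

\begin{condition}\label{cond}
The bounded domain $\Omega\subset\R^2$ is of class $C^\infty$, and
$$
\vr_0\in L^\infty(\Omega),\quad \vr_0\ge c>0,\quad \bu_0\in L^2(\Omega),
\quad \bff\in L^\infty(Q_T).
$$
\end{condition}
In \cite{PW} it is also assumed that $\bu_0\in W^{1,2}_0\cap L^\infty$.

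\begin{remark}
The letter $E$ stands for various constants determined by $\Omega$, $T$,
$\nu_i$, $\|\vr_0\|_{L^\infty}$, $\|\bu_0\|_{L^2}$ and
$\|\bff\|_{L^\infty}$. A constant $c(\cdot)$ depends only on its arguments.
Functions on $\Omega$ are extended by zero. We write
$\cT=C_0^\infty(\Omega\times[0,T))$.
\end{remark}

\begin{definition}\label{def}
Let $0\le\vr\in L^\infty(0,T;L^1(\Omega))$,
$\bu\in L^2(0,T;W^{1,2}_0(\Omega))$ and
$\vr|\bu|^2\in L^\infty(0,T;L^1(\Omega))$. We call $(\vr,\bu)$ a weak
solution to \eqref{NS} if
\begin{multline}\label{mom}
\int_{Q_T}\big(\vr\bu\cdot\partial_t\bxi+\vr\bu\otimes\bu:\nabla\bxi
+\vr\dv\bxi-\St(\bu):\nabla\bxi+\vr\bff\cdot\bxi\big)\,dxdt\\
+\int_\Omega\vr_0\bu_0\cdot\bxi(x,0)\,dx=0
\end{multline}
for all $\bxi\in\cT^2$, and
\begin{equation}\label{mass}
\int_{Q_T}\vr\,(\partial_t\psi+\bu\cdot\nabla\psi)\,dxdt
+\int_\Omega\vr_0\psi(x,0)\,dx=0
\end{equation}
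for all $\psi\in C_0^\infty(\R^2\times[0,T))$. If the same holds with
$\vr\bff+\bg$ in place of $\vr\bff$, where $\bg\in L^1(Q_T)$, we speak of a
weak solution with the extra force $\bg$.
\end{definition}

The main theorem of \cite{PW} is the following.

\begin{theorem}\label{main}
Under Condition \ref{cond}, there is a weak solution to \eqref{NS} such
that
\begin{equation}\label{energy}
\|\bu\|_{L^2(0,T;W^{1,2}_0)}+\|\vr|\bu|^2\|_{L^\infty(0,T;L^1)}
+\|\vr\log(1+\vr)\|_{L^\infty(0,T;L^1)}\le E.
\end{equation}
\end{theorem}

The second theorem of \cite{PW} concerns regularity. The argument given
there treats limits of the artificial pressure approximation. Ours applies
to any weak solution.

\begin{theorem}\label{second}
Under Condition \ref{cond}, let $(\vr,\bu)$ be a weak solution to
\eqref{NS} satisfying \eqref{energy}. For
$0\le\zeta\in C_0^\infty(\Omega)$ put
\begin{equation}\label{Phi}
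\Phi(\bom,\tau,t)=\int_{\bom\cdot x=\tau}\zeta(x)\vr(x,t)\,dl,\qquad
|\bom|=1.
\end{equation}
Then
\begin{gather}
\sup_{|\bom|=1}\int_0^T\!\!\int_\R\Phi^2\,d\tau dt\le c(\zeta)E,\qquad
\|\zeta\vr\|_{L^2(0,T;H^{-1/2}(\R^2))}\le c(\zeta)E,\label{reg1}\\
\|\zeta\vr\|_{L^{1+\lambda}(Q_T)}\le c(\zeta,\lambda)E
\quad\text{for }0\le\lambda<1/6.\label{reg2}
\end{gather}
\end{theorem}

The proof of Theorem \ref{main} rests on two observations. First, the
pressure is linear, so weak convergence of the density suffices. The only
difficult term is $\vr\bu\otimes\bu$, and a local bound for $\vr|\bu|^3$
makes it converge. A friction force $-\varepsilon\vr|\bu|\bu$ supplies this
bound for Galerkin approximations. Second, the Radon transform estimate in
one direction gives the same bound uniformly in $\varepsilon$, by
H\"older's inequality. One compactness lemma therefore handles both limits.
No effective viscous flux, renormalization, singular integral or fractional
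Sobolev space enters the existence proof.

Several ingredients are borrowed. The Radon transform estimate and the idea
of its proof are due to Plotnikov and Weigant, and Section \ref{radon}
gives their argument in condensed form. It is related to Bony's interaction
functional \cite{Bony} and to the bilinear virial identities of Planchon
and Vega \cite{PV}. Friction as a source of compactness is familiar for
degenerate viscosities, from Bresch and Desjardins \cite{BD} and Vasseur
and Yu \cite{VY}. A Galerkin scheme with exact transport of the density is
classical for nonhomogeneous incompressible fluids \cite{AKM}. To our
knowledge, the use of friction to bypass the Lions--Feireisl theory for
\eqref{NS} and the direct cubic bound of Corollary \ref{cubic} are new.

Section \ref{prelim} states two elementary lemmas, which are proved in the
Appendix. Section \ref{regular} solves the problem with friction, Section
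\ref{radon} contains the uniform estimates, and Section \ref{final}
finishes the proof of Theorem \ref{main}. Section \ref{lp} is needed only
for Theorem \ref{second}.

\section{Preliminaries}\label{prelim}
The first lemma comes from the usual proof of Ladyzhenskaya's inequality.

\begin{lemma}\label{line}
For $v\in W^{1,2}_0(\Omega)$ put
$v^*(x_1)=\operatorname*{ess\,sup}_{x_2}|v(x_1,x_2)|$. Then
$$
\|v^*\|_{L^q(\R)}\le c(q)E\,\|\nabla v\|_{L^2(\Omega)}\qquad
\text{for }1\le q<\infty.
$$
\end{lemma}

The second is an $L^1$ variant of Lions's lemma on products
\cite[Lemma 5.1]{Lions}.

\begin{lemma}\label{product}
Let scalar functions $a_n$, $v_n$ have the following properties.
\begin{itemize}
\item[(a)] The $a_n$ are bounded in $L^\infty(0,T;L^1(\Omega))$,
$a_n\rightharpoonup a$ weakly in $L^1(Q_T)$, and $a_n(t)\to a(t)$ in
$\mathcal D'(\Omega)$ for a.e.\ $t$.
\item[(b)] $v_n\rightharpoonup v$ weakly in $L^2(0,T;W^{1,2}_0(\Omega))$.
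\item[(c)] $\sup_n\int_{Q_T}|\phi a_n|\,v_n^2\,dxdt<\infty$ for each
$\phi\in\cT$.
\end{itemize}
Then for each $\phi\in\cT$ we have $\phi av\in L^1(Q_T)$ and
$\int_{Q_T}\phi a_nv_n\to\int_{Q_T}\phi av$.
\end{lemma}

Fix fields $\bw_1,\bw_2,\ldots\in C_0^\infty(\Omega)^2$, orthonormal in
$L^2$, whose span is dense in $C_0^\infty(\Omega)^2$ for the norm of
$C^1(\overline\Omega)$. They are obtained by orthonormalizing a countable
dense set. Fix also an even mollifier $\eta=\eta_0^2$, with $\eta_0$ smooth
and supported in the unit disc, and $\int\eta=1$. We write
$\eta_h(x)=h^{-2}\eta(x/h)$ and $[F]_h=\eta_h*F$.

\section{Regularized problem}\label{regular}
We add the friction $-\varepsilon\vr|\bu|\bu$ to the right side of
\eqref{NSa}. All that we need to retain about it is that it is small in
$L^1$.

\begin{proposition}\label{approx}
For each $\varepsilon\in(0,1]$, problem \eqref{NS} has a weak solution with
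an extra force $\bg$ such that $\|\bg\|_{L^1(Q_T)}\le\varepsilon E$ and
\eqref{energy} holds. The constants $E$ do not depend on $\varepsilon$.
\end{proposition}

We begin with the compactness lemma, which will be used twice.

\begin{lemma}\label{compact}
Let pairs $(\vr_n,\bu_n)$ with $\vr_n\ge0$ satisfy \eqref{mass} and,
uniformly in $n$, \eqref{energy}. Assume that
\begin{itemize}
\item[(i)] for each $i$, the functions
$t\mapsto\int_\Omega\vr_n\bu_n\cdot\bw_i\,dx$, $n\ge i$, are bounded in
$W^{1,1}(0,T)$;
\item[(ii)] $\sup_n\int_{Q_T}|\phi|\,\vr_n|\bu_n|^3\,dxdt<\infty$ for each
$\phi\in\cT$.
\end{itemize}
Then there are a pair $(\vr,\bu)$ with $\vr\ge0$ satisfying \eqref{mass}
and \eqref{energy}, and a function $U$, such that along a subsequence
\begin{align*}
\vr_n\rightharpoonup\vr,\quad \vr_n\bu_n&\rightharpoonup\vr\bu
&&\text{weakly in }L^1(Q_T),\\
\bu_n\rightharpoonup\bu,\quad |\bu_n|&\rightharpoonup U
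&&\text{weakly in }L^2(0,T;W^{1,2}_0(\Omega)),\\
\vr_n\bu_n\otimes\bu_n\to\vr\bu\otimes\bu,\quad
\vr_n|\bu_n|\bu_n&\to\vr U\bu&&\text{when tested against }\cT.
\end{align*}
\end{lemma}

\begin{proof}
By \eqref{energy} the $\vr_n$ are equi-integrable. So are the $\vr_n\bu_n$,
since $\int_A\vr_n|\bu_n|\le E(\int_A\vr_n)^{1/2}$ for $A\subset Q_T$. By
the Dunford--Pettis theorem we may assume that $\vr_n\rightharpoonup\vr$
and $\vr_n\bu_n\rightharpoonup\mathbf m$ in $L^1(Q_T)$. We may also assume
that $\bu_n$ and $|\bu_n|$ have weak limits $\bu$ and $U$.

The functions in (i) are bounded in $W^{1,1}(0,T)$, and by \eqref{mass} so
are the functions $\int_\Omega\vr_n\bw_i\,dx$. This space embeds compactly
in $L^1(0,T)$, so along a diagonal subsequence all of them converge for
a.e.\ $t$. Their limits are $\int_\Omega\mathbf m\cdot\bw_i\,dx$ and
$\int_\Omega\vr\bw_i\,dx$. The span of the $\bw_i$ is dense, and $\vr_n$,
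$\vr_n\bu_n$ are bounded in $L^\infty(0,T;L^1)$. Hence $\vr_n$ and the
components of $\vr_n\bu_n$ satisfy hypothesis (a) of Lemma \ref{product}.

Apply that lemma with $a_n=\vr_n$ and $v_n=u_{n,j}$, where (c) follows from
\eqref{energy}. This gives $\mathbf m=\vr\bu$, and hence \eqref{mass}.
Apply it again with $a_n=\vr_nu_{n,i}$ and $v_n=u_{n,j}$ or $v_n=|\bu_n|$,
where (c) follows from (ii). This gives the last two limits. Finally,
\eqref{energy} passes to the limit by weak lower semicontinuity, the
convexity of $\vr\log(1+\vr)$, and the convergence of $\vr_n|\bu_n|^2$
against $\cT$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{approx}]
Choose smooth compactly supported $\bff_n$ with
$|\bff_n|\le\|\bff\|_{L^\infty}$ and $\bff_n\to\bff$ a.e. For fixed $n$ we
seek $\bu(t)\in\operatorname{span}\{\bw_1,\dots,\bw_n\}$ and $\vr$
satisfying \eqref{mass} and, for $i\le n$,
\begin{equation}\label{galerkin}
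\begin{gathered}
\frac d{dt}\int_\Omega\vr\bu\cdot\bw_i\,dx
=\int_\Omega\big(\vr B_i-\St(\bu):\nabla\bw_i\big)\,dx,\\
B_i=\bu\otimes\bu:\nabla\bw_i+\dv\bw_i
+(\bff_n-\varepsilon|\bu|\bu)\cdot\bw_i.
\end{gathered}
\end{equation}

\emph{Local solution.} In Lagrangian variables this is an ordinary
differential equation for $(X,p)\in C(\overline\Omega;\R^2)\times\R^n$. Put
$A_{ij}(X)=\int_\Omega\vr_0\,(\bw_i\cdot\bw_j)\circ X\,dx$. On the open set
where $A(X)$ is invertible, define $\bu=\sum_j(A(X)^{-1}p)_j\bw_j$ and
consider
\begin{gather*}
\dot X=\bu\circ X,\qquad
\dot p_i=\int_\Omega\big(\vr_0\,B_i\circ X-\St(\bu):\nabla\bw_i\big)\,dx,\\
X(0)=\mathrm{id},\qquad p_i(0)=\int_\Omega\vr_0\bu_0\cdot\bw_i\,dx.
\end{gather*}
The right sides are locally Lipschitz, so Picard's theorem gives a local
solution. The map $X(t)$ is the flow of $\bu$, hence a diffeomorphism of
$\Omega$. Define $\vr$ by $(\vr\circ X)\det\nabla X=\vr_0$. Then
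$\int_\Omega\vr\psi\,dx=\int_\Omega\vr_0\,\psi\circ X\,dx$, so
$p_i=\int_\Omega\vr\bu\cdot\bw_i\,dx$ and \eqref{galerkin} holds. Moreover,
for $\psi$ of class $C^1$,
\begin{equation}\label{transport}
\frac d{dt}\int_\Omega\vr\psi\,dx
=\int_\Omega\vr\,(\partial_t\psi+\bu\cdot\nabla\psi)\,dx,
\end{equation}
which gives \eqref{mass}.

\emph{Energy.} Liouville's formula for $\det\nabla X$ gives
$\frac d{dt}\int\vr\log\vr=-\int\vr\dv\bu$. Multiply \eqref{galerkin} by
the $i$th coefficient of $\bu$, sum over $i$, and use \eqref{transport}
with $\psi=\bu\cdot\bw_i$ and $\psi=|\bu|^2/2$. We obtain
\begin{multline*}
\frac d{dt}\int_\Omega\Big(\frac12\vr|\bu|^2+\vr\log\vr\Big)dx
+\int_\Omega\big(\nu_1|\nabla\bu|^2+(\nu_1+\nu_2)(\dv\bu)^2
+\varepsilon\vr|\bu|^3\big)dx\\
=\int_\Omega\vr\bff_n\cdot\bu\,dx.
\end{multline*}
Mass is conserved, $0\le\vr\log(1+\vr)\le\vr\log\vr+1$, and $\bu(0)$ is an
orthogonal projection of $\bu_0$ in $L^2(\vr_0\,dx)$. Gronwall's lemma
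therefore yields, on the interval of existence, \eqref{energy} and
\begin{equation}\label{friction}
\varepsilon\iint\vr|\bu|^3\,dxdt\le E.
\end{equation}
Norms on a finite-dimensional space are equivalent, so
$\int\|\dv\bu\|_{L^\infty}dt$ is bounded. Thus $\vr\ge\delta_n>0$ and
$A(X)\ge\delta_n\mathbb I$. By \eqref{energy}, $\bu$ is then bounded in
$C^1(\overline\Omega)$, and so $\dot X$ and $\dot p$ are bounded. Hence the
solution, now denoted by $(\vr_n,\bu_n)$, extends to $[0,T]$.

\emph{The limit $n\to\infty$.} Lemma \ref{compact} applies: (i) follows
from \eqref{galerkin} and \eqref{energy}, and (ii) from \eqref{friction}.
By Egorov's theorem and equi-integrability,
$\vr_n\bff_n\rightharpoonup\vr\bff$. Multiply \eqref{galerkin} by
$\chi\in C_0^\infty([0,T))$, integrate by parts in $t$, and let
$n\to\infty$. We get \eqref{mom} for $\bxi=\chi\bw_i$, with the extra force
$\bg=-\varepsilon\vr U\bu$, and
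$$
\|\bg\|_{L^1(Q_T)}\le\varepsilon\liminf_{n\to\infty}
\int_{Q_T}\vr_n|\bu_n|^2\,dxdt\le\varepsilon E.
$$
Linear combinations of the fields $\chi\bw_i$ approximate any
$\bxi\in\cT^2$ in $C^1(\overline{Q_T})$, so the identity holds for all such
$\bxi$.
\end{proof}

\section{Radon transform}\label{radon}
Every nonnegative cut-off function is a constant multiple of one with
\begin{equation}\label{zeta}
\zeta\in C_0^\infty(\Omega),\qquad 0\le\zeta\le1,\qquad|\nabla\zeta|\le1.
\end{equation}
We use this normalization from now on.

\begin{theorem}\label{radonthm}
Let $(\vr,\bu)$ be a weak solution with an extra force $\bg$. Assume
\eqref{energy} and $\|\bg\|_{L^1(Q_T)}\le E$. Then for each unit vector
$\bom$ the function \eqref{Phi} satisfies
$\int_0^T\!\int_\R\Phi^2\,d\tau dt\le E$.
\end{theorem}

\begin{proof}
After a rotation, $\bom=(1,0)$. Let $\kappa_h\ge0$ be a mollifier on $\R$,
and put
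$$
\langle F\rangle(s,t)=\int_\Omega\kappa_h(s-x_1)F(x,t)\,dx,
$$
$$
R=\langle\zeta\vr\rangle,\quad M=\langle\zeta\vr u_1\rangle,\quad
K=\langle\zeta\vr u_1^2\rangle,\quad
\Sigma=\langle\zeta\St_{11}(\bu)\rangle.
$$
Test \eqref{mass} and the first component of \eqref{mom} with
$\chi(t)\zeta(x)\kappa_h(s-x_1)$, where $\chi\in C_0^\infty(0,T)$. This
gives the one-dimensional system
\begin{equation}\label{oned}
\partial_tR+\partial_sM=a,\qquad \partial_tM+\partial_s(K+R-\Sigma)=b,
\end{equation}
where
$$
a=\langle\vr\bu\cdot\nabla\zeta\rangle,\qquad
b=\big\langle(\vr u_1u_j+\vr\delta_{1j}-\St_{1j}(\bu))\partial_j\zeta
+\zeta(\vr f_1+g_1)\big\rangle.
$$
These functions are smooth and compactly supported in $s$, and
\eqref{oned} shows that $R,M\in W^{1,1}(0,T;C^1(\R))$. By the hypotheses,
uniformly in $h$,
$$
\|(R,M,a)\|_{L^\infty(0,T;L^1(\R))}+\|b\|_{L^1(\R\times(0,T))}
+\|\Sigma\|_{L^2(\R\times(0,T))}\le E.
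$$
Hence the primitives $H=\int_{-\infty}^sR$ and $J=\int_{-\infty}^sa$ are
bounded by $E$. Since $\partial_tH=J-M$, an integration by parts gives
$$
\frac d{dt}\int_\R MH\,ds=\int_\R R^2\,ds+\int_\R(KR-M^2)\,ds
-\int_\R\Sigma R\,ds+\int_\R(bH+MJ)\,ds.
$$
By the Cauchy--Schwarz inequality, $M^2\le KR$. Also
$|\int_\R MH\,ds|\le E$. Integrating in $t$ we find
$\|R\|_{L^2}^2\le E\|R\|_{L^2}+E$, where the norms are over
$\R\times(0,T)$. Thus $\|R\|_{L^2}\le E$. As $h\to0$,
$R=\kappa_h*\Phi\to\Phi$ in $L^1$, and Fatou's lemma completes the proof.
\end{proof}

\begin{corollary}\label{cubic}
Under the same assumptions, $\int_{Q_T}\zeta\vr|\bu|^3\,dxdt\le E$.
\end{corollary}

\begin{proof}
Take $\bom=(1,0)$ and fix $t$. By Lemma \ref{line},
$$
\int_\Omega\zeta\vr|\bu|^5dx\le\int_\R\Phi\,(\bu^*)^5dx_1
\le\|\Phi\|_{L^2(\R)}\|\bu^*\|_{L^{10}(\R)}^5
\le E\|\Phi\|_{L^2(\R)}\|\nabla\bu\|_{L^2}^5.
$$
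The inequalities of H\"older and Young, together with \eqref{energy}, give
\begin{align*}
\int_\Omega\zeta\vr|\bu|^3dx
&\le\Big(\int_\Omega\zeta\vr|\bu|^2dx\Big)^{2/3}
\Big(\int_\Omega\zeta\vr|\bu|^5dx\Big)^{1/3}\\
&\le E\|\Phi\|_{L^2(\R)}^{1/3}\|\nabla\bu\|_{L^2}^{5/3}
\le E\big(\|\Phi\|_{L^2(\R)}^2+\|\nabla\bu\|_{L^2}^2\big).
\end{align*}
Now integrate in $t$ and use Theorem \ref{radonthm}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{final}
Let $(\vr_n,\bu_n)$ and $\bg_n$ be given by Proposition \ref{approx} with
$\varepsilon=1/n$. Hypothesis (i) of Lemma \ref{compact} follows from
\eqref{energy} and the momentum identity with $\bxi=\chi(t)\bw_i$.
Hypothesis (ii) is Corollary \ref{cubic}. The lemma provides a limit
$(\vr,\bu)$ satisfying \eqref{mass} and \eqref{energy}, and it gives the
convergence of every term in \eqref{mom}. Since $\bg_n\to0$ in $L^1(Q_T)$,
this limit is a weak solution to \eqref{NS}. \qed

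\section{$L^p$ estimates. Proof of Theorem \ref{second}}\label{lp}
Let $(\vr,\bu)$ be any weak solution satisfying \eqref{energy}, and let
$\zeta$ satisfy \eqref{zeta}. The first bound in \eqref{reg1} is Theorem
\ref{radonthm}. The second follows from it as in \cite{PW}. Indeed,
$\widehat{\zeta\vr}(r\bom)=\frac1{2\pi}\int_\R e^{-ir\tau}\Phi\,d\tau$, so
polar coordinates and Plancherel's theorem give
$$
\|\zeta\vr\|_{H^{-1/2}}^2\le\int_{\R^2}|\xi|^{-1}|\widehat{\zeta\vr}|^2d\xi
=\frac1{4\pi}\int_{|\bom|=1}\int_\R\Phi^2\,d\tau d\bom.
$$

It remains to prove \eqref{reg2}, and we may assume $0<\lambda<1/6$. Put
$$
\beta(s)=(1+s)^\lambda-1,\qquad\theta=\beta(\vr).
$$
Then $0\le\theta\le\vr^\lambda\le1+\theta$. Hence the norms of $\theta(t)$
in $L^{1/\lambda}(\Omega)$ and $L^6(\Omega)$ are at most $E$. Following
\cite{Lions,PW}, we test the momentum equation with a field whose
divergence approximates a multiple of $\theta$.

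\subsection{Step 1. Renormalization}
We use two classical results. Put
\begin{align*}
r_h(F)&=\dv\big([F]_h\bu-[F\bu]_h\big)\\
&=[F]_h\dv\bu+\int F(y)\big(\bu(x)-\bu(y)\big)\cdot\nabla\eta_h(x-y)\,dy.
\end{align*}
The commutator lemma of DiPerna and Lions \cite[Lemma II.1]{DL} implies
that $r_h(F)\to0$ in $L^1(\R^2\times(0,T))$ for $F\in L^\infty(Q_T)$. Next,
let $F_B$ denote the mean of $F$ over a disc $B$. Trudinger's inequality
\cite{Tr} states that
$$
\Big(\exp\big(c_0|v-v_B|^2/\|\nabla v\|_{L^2(B)}^2\big)\Big)_B\le C
\qquad\text{for }v\in W^{1,2}(B),
$$
where $c_0>0$ and $C$ are absolute constants. Since
$ab\le a\log(1+a)+e^b$ for $a,b\ge0$, it follows that
\begin{equation}\label{trud}
\big(\vr|\bu-\bu_B|^2\big)_B\le CN_B\|\nabla\bu\|_{L^2(B)}^2,\qquad
N=1+\vr\log(1+\vr).
\end{equation}

\begin{lemma}\label{renorm}
In $\mathcal D'(\R^2\times(0,T))$ we have
$\partial_t\theta+\dv(\theta\bu)=G$, where
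$G=(\beta(\vr)-\vr\beta'(\vr))\dv\bu$. Moreover,
$|G|\le\theta|\dv\bu|$.
\end{lemma}

\begin{proof}
The bound for $G$ holds because $\beta$ is increasing and concave, with
$\beta(0)=0$. By \eqref{mass}, $[\vr]_h$ is Lipschitz in $(x,t)$ and
$\partial_t[\vr]_h+\dv([\vr]_h\bu)=r_h(\vr)$. Multiply this equation by
$\beta'([\vr]_h)$. Since $[\vr]_h\to\vr$ in $L^1$, the functions
$\beta([\vr]_h)$ and $[\vr]_h\beta'([\vr]_h)$ converge in $L^2$. So it is
enough to show that $\beta'([\vr]_h)r_h(\vr)\to0$ in $L^1$.

Write $\vr=\min(\vr,k)+\sigma$. The commutator lemma disposes of the
bounded part. For $\sigma$, let $B$ be the disc of radius $h$ centred at
$x$. Since $\eta=\eta_0^2$, we have $|\nabla\eta_h|\le Ch^{-2}\sqrt{\eta_h}$.
The Cauchy--Schwarz inequality, \eqref{trud} and $\sigma\le\vr\le2N$ give
\begin{gather*}
|r_h(\sigma)|\le C\,[\sigma]_h^{1/2}N_B^{1/2}D_h,\\
D_h(x)=|\nabla\bu(x)|+h^{-1}|\bu(x)-\bu_B|+h^{-1}\|\nabla\bu\|_{L^2(B)}.
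\end{gather*}
Here $\|D_h\|_{L^2(\R^2\times(0,T))}\le C\|\nabla\bu\|_{L^2(Q_T)}\le E$.
As $\beta'(s)\le(1+s)^{-1/2}$, we get
$$
\|\beta'([\vr]_h)r_h(\sigma)\|_{L^1}^2\le
E\iint\frac{[\sigma]_h}{1+[\vr]_h}\,N_B\,dxdt.
$$
The fraction is at most $1$ and converges in measure to $\sigma/(1+\vr)$,
while $N_B\to N$ in $L^1$ on bounded sets. So the upper limit of the right
side as $h\to0$ is at most $E\iint_{\{\vr>k\}}N\,dxdt$. This tends to $0$
as $k\to\infty$.
\end{proof}

\subsection{Step 2. Estimate of the inertial term}
\begin{lemma}\label{inertia}
We have $\int_{Q_T}\zeta\vr|\bu|\,W\,dxdt\le c(\lambda)E$, where
$$
W(x)=\int_\Omega\Big(\frac{|\bu(x)-\bu(y)|}{|x-y|^2}
+\frac{|\nabla\bu(y)|}{|x-y|}\Big)\theta(y)\,dy.
$$
\end{lemma}

\begin{proof}
Since $\lambda<1/6$, we can choose $\alpha>4\lambda$ and $r>3/2$ with
$\alpha r<1$. Fix $t$. Apply Minkowski's inequality to
$|\bu(x+z)-\bu(x)|\le|z|\int_0^1|\nabla\bu(x+\tau z)|\,d\tau$. For
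a.e.\ $x$ this gives the Hardy inequality
$$
\int_{\R^2}\frac{|\bu(x)-\bu(y)|^2}{|x-y|^{2+\alpha}}\,dy
\le\frac4{\alpha^2}\int_{\R^2}\frac{|\nabla\bu(y)|^2}{|x-y|^\alpha}\,dy.
$$
The last integral is at most
$V(x_1)=\int_\Omega|x_1-y_1|^{-\alpha}|\nabla\bu(y)|^2dy$. Because
$\alpha>4\lambda$, H\"older's inequality gives
$\int_\Omega\theta(y)^2|x-y|^{\alpha-2}dy\le c(\lambda)E$. Hence, by the
Cauchy--Schwarz inequality, $W(x)\le c(\lambda)E\,V(x_1)^{1/2}$.

Let $I$ be the projection of $\Omega$ onto the $x_1$-axis. Because
$\alpha r<1$, Minkowski's inequality gives
$\|V\|_{L^r(I)}\le c(\lambda)E\|\nabla\bu\|_{L^2}^2$. Because $r>3/2$,
H\"older's inequality and Lemma \ref{line} then give
$\int_I\bu^*V^{3/2}dx_1\le c(\lambda)E\|\nabla\bu\|_{L^2}^4$. Therefore,
with $\bom=(1,0)$,
\begin{align*}
\int_\Omega\zeta\vr|\bu|V^{1/2}dx
&\le\Big(\int_\Omega\zeta\vr|\bu|^2dx\Big)^{1/3}
\Big(\int_I\Phi\,(\bu^*)^{1/2}V^{3/4}dx_1\Big)^{2/3}\\
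&\le c(\lambda)E\,\|\Phi\|_{L^2(\R)}^{2/3}\|\nabla\bu\|_{L^2}^{4/3}.
\end{align*}
Now integrate in $t$ and use Theorem \ref{radonthm} and \eqref{energy}.
\end{proof}

\subsection{Step 3. Test function}
Put $\bG_h(z)=z/(|z|^2+h^2)$ and $\bH=\bG_h*\theta$. Then
$|\bG_h|\le|z|^{-1}$ and $|\nabla\bG_h|\le C|z|^{-2}$. The function
$\dv\bG_h=2h^2(|z|^2+h^2)^{-2}$ is a positive approximate identity of mass
$2\pi$. The field $\bH$ is a gradient and decays like $|x|^{-1}$, so
$\|\nabla\bH\|_{L^2(\R^2)}=\|\dv\bH\|_{L^2(\R^2)}\le2\pi\|\theta\|_{L^2}$.
Together with the $L^6$ bound for $\theta$, this gives
\begin{equation}\label{Hbound}
\|\bH(t)\|_{L^\infty}+\|\nabla\bH(t)\|_{L^2}\le E.
\end{equation}
By Lemma \ref{renorm}, $\bH\in W^{1,2}(0,T;C^1(\overline\Omega))$ and
$$
\partial_t\bH+\bu\cdot\nabla\bH=
\int_\Omega\theta(y)\big(\bu(x)-\bu(y)\big)\cdot\nabla\bG_h(x-y)\,dy
+\bG_h*G.
$$
Hence $|\partial_t\bH+\bu\cdot\nabla\bH|\le CW$.

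Let $\chi\in C_0^\infty(0,T)$ satisfy $0\le\chi\le1$ and
$\int|\chi'|\,dt\le2$. Mollifying in $t$, we see that $\bxi=\chi\zeta\bH$
is admissible in \eqref{mom}. Thus
\begin{multline*}
\int_{Q_T}\chi\zeta\vr\dv\bH
=-\int_{Q_T}\chi\zeta\vr\bu\cdot(\partial_t\bH+\bu\cdot\nabla\bH)
+\int_{Q_T}\chi\,\St(\bu):\nabla(\zeta\bH)\\
-\int_{Q_T}\vr\big(\chi'\zeta\bu+\chi(\bu\cdot\nabla\zeta)\bu
+\chi\nabla\zeta+\chi\zeta\bff\big)\cdot\bH.
\end{multline*}
The first integral on the right is bounded by $c(\lambda)E$, by Lemma
\ref{inertia}. The other two are bounded by $E$, by \eqref{energy} and
\eqref{Hbound}. As $h\to0$, the nonnegative functions $\dv\bH$ converge to
$2\pi\theta$ in $L^1$. Apply Fatou's lemma and then let $\chi\uparrow1$. We
obtain $\int_{Q_T}\zeta\vr\theta\le c(\lambda)E$. Since
$(\zeta\vr)^{1+\lambda}\le\zeta\vr(1+\theta)$, this proves \eqref{reg2} and
Theorem \ref{second}. \qed

\appendix
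\section{Proof of Lemmas \ref{line} and \ref{product}}
\paragraph{Proof of Lemma \ref{line}.}
The support of $v^*$ is bounded, so we may assume $q\ge2$. For a.e.\ $x_1$
we have $v^*(x_1)^q\le q\int_\R|v|^{q-1}|\partial_2v|\,dx_2$. Hence
$$
\|v^*\|_{L^q(\R)}^q\le q\,\|v\|_{L^{2q-2}(\Omega)}^{q-1}
\|\nabla v\|_{L^2(\Omega)},
$$
and the embedding $W^{1,2}_0(\Omega)\subset L^{2q-2}(\Omega)$ gives the
claim. \qed

\paragraph{Proof of Lemma \ref{product}.}
Put $b_n=\phi a_n$ and $b=\phi a$. Integrals are over $Q_T$, and $C$ is
independent of $n,h,k,l,L$.

Suppose first that $|v_n|\le k$. Since $\|v_n-[v_n]_h\|_{L^2}\le Ch$, for
every $L>0$ we have
$$
\int|b_n|\,\big|v_n-[v_n]_h\big|\le2k\int_{\{|b_n|>L\}}|b_n|+CLh.
$$
The $b_n$ converge weakly in $L^1$, so they are equi-integrable. Thus the
left side tends to $0$ as $h\to0$, uniformly in $n$. The same holds with
$b,v$ in place of $b_n,v_n$. For fixed $h$, hypothesis (a) shows that
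$[b_n]_h\to[b]_h$ a.e.\ and boundedly, hence in $L^2$. Therefore
$$
\int b_n[v_n]_h=\int[b_n]_hv_n\to\int[b]_hv=\int b\,[v]_h.
$$
This proves the lemma in the bounded case.

In general, put $v_n^k=\max(-k,\min(v_n,k))$. It suffices to argue along a
subsequence, so we may assume that $v_n^k\rightharpoonup v^k$ in
$L^2(0,T;W^{1,2}_0)$ for every $k\in\mathbb N$. For $l\ge k$ we have
$|v_n^l-v_n^k|\le|v_n-v_n^k|\le v_n^2/k$. By (b) and (c),
$$
\|v-v^k\|_{L^1}\le C/k,\qquad
\int|b_n||v_n^l-v_n^k|\le\int|b_n||v_n-v_n^k|\le C/k.
$$
By the bounded case, $b_n(v_n^l-v_n^k)\to b(v^l-v^k)$ in
$\mathcal D'(Q_T)$. Hence $\int|b||v^l-v^k|\le C/k$. Letting $l\to\infty$
and using Fatou's lemma, we get $\int|b||v-v^k|\le C/k$. In particular
$bv\in L^1$. Since $\int b_nv_n^k\to\int bv^k$, we conclude that
$\limsup_n|\int b_nv_n-\int bv|\le2C/k$ for every $k$. \qed

\begin{thebibliography}{99}
\bibitem{AKM} S. N. Antontsev, A. V. Kazhikhov, V. N. Monakhov,
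\emph{Boundary Value Problems in Mechanics of Nonhomogeneous Fluids},
North-Holland, 1990.

\bibitem{Bony} J.-M. Bony, Solutions globales born\'ees pour les mod\`eles
discrets de l'\'equation de Boltzmann en dimension 1 d'espace,
\emph{Journ\'ees \'Equations aux D\'eriv\'ees Partielles}, 1987.

\bibitem{BD} D. Bresch, B. Desjardins, Existence of global weak solutions
for a 2D viscous shallow water equations and convergence to the
quasi-geostrophic model, \emph{Comm. Math. Phys.} 238 (2003), 211--223.

\bibitem{DL} R. J. DiPerna, P.-L. Lions, Ordinary differential equations,
transport theory and Sobolev spaces, \emph{Invent. Math.} 98 (1989),
511--547.

\bibitem{FNP} E. Feireisl, A. Novotn\'y, H. Petzeltov\'a, On the existence
of globally defined weak solutions to the Navier--Stokes equations,
\emph{J. Math. Fluid Mech.} 3 (2001), 358--392.

\bibitem{HPZ} G. Hong, H. Peng, C. Zhu, Global renormalized finite-energy
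weak solutions to the three-dimensional compressible Navier--Stokes system
on tori for $\gamma>4/3$, arXiv:2611.25843 (2026).

\bibitem{Lions} P.-L. Lions, \emph{Mathematical Topics in Fluid Mechanics,
Vol. 2: Compressible Models}, Oxford University Press, 1998.

\bibitem{LZ} Y. Liu, P. Zhang, Compactness from fractional momentum bounds
and weak solutions of the compressible Navier--Stokes equations,
arXiv:2611.27830 (2026).

\bibitem{PV} F. Planchon, L. Vega, Bilinear virial identities and
applications, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 42 (2009), 261--290.

\bibitem{PW} P. I. Plotnikov, W. Weigant, Isothermal Navier--Stokes
equations and Radon transform, \emph{SIAM J. Math. Anal.} 47 (2015),
626--653; arXiv:1407.2743.

\bibitem{PWH} P. I. Plotnikov, W. Weigant, Weak solutions to 2D and 3D
compressible Navier--Stokes equations in critical cases, in \emph{Handbook
of Mathematical Analysis in Mechanics of Viscous Fluids}, Springer, 2018.

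\bibitem{Tr} N. S. Trudinger, On imbeddings into Orlicz spaces and some
applications, \emph{J. Math. Mech.} 17 (1967), 473--483.

\bibitem{VY} A. Vasseur, C. Yu, Existence of global weak solutions for 3D
degenerate compressible Navier--Stokes equations, \emph{Invent. Math.} 206
(2016), 935--974.

\bibitem{Yu} C. Yu, Endpoint compactness and finite-energy weak solutions
for the 2D isothermal compressible Navier--Stokes, arXiv:2610.12387 (2026).
\end{thebibliography}

\end{document}
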